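\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algorithmic}
\allowdisplaybreaks
\newtheorem{definition}{Definition}
\newtheorem{fact}{Fact}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newcommand{\OPT}{\mathit{OPT}}
\newcommand{\ALG}{\mathit{ALG}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\w}{{\bf w}}
\newcommand{\z}{{\bf z}}
\newcommand{\p}{{\bf p}}
\newcommand{\fl}[1]{\left\lfloor #1\right\rfloor}

\begin{document}
\title{Maximum $k$--Splittable Flows and their Approximability}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Given a capacitated network with a source and a sink, and an integer $k$, the maximum $k$-splittable flow problem asks for the largest flow that can be carried by at most $k$ paths. In 2002, Baier, K\"ohler and Skutella gave a $1/2$-approximation algorithm, and proved that ratios above $2/3$ are NP-hard to achieve. To the best of our knowledge, neither bound has been improved for general $k$. In this paper we show that neither is the true threshold. We give a deterministic, strongly polynomial algorithm with ratio $0.52$ for every $k$, on directed and undirected graphs. We also prove that on directed graphs the ratio $0.657$ is NP-hard to achieve, for every fixed $k\geq 600$. The analysis parallels an idea that Cicalese, Gargano and Vaccaro used for minimum--entropy couplings. Every cut of the network dominates an aggregation of the unknown optimal path weights, and this can be exploited by splitting each capacity into just two parts. The same guarantee holds for packing $k$ weighted arborescences.
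\end{abstract}

\section{Introduction and Motivations}

Sending as much flow as possible between two nodes of a network is among the oldest problems of combinatorial optimization \cite{FF}. A maximum flow, however, may be spread over very many paths. Kleinberg \cite{Kl} studied flows in which each demand must use a single path. Baier, K\"ohler and Skutella \cite{BKS} introduced the intermediate model, where a bounded number of paths is allowed.

In this paper we consider the basic case of their model. Let $G$ be a graph with edge set $E$, $m=|E|$, distinct vertices $s,t$, and rational capacities $u_e\geq 0$. Parallel edges are allowed. A \emph{$k$-splittable flow} consists of $s$--$t$ paths $P_1,\ldots,P_k$, not necessarily distinct, and weights $w_1,\ldots,w_k\geq 0$ such that
$$\sum_{i:\,e\in P_i} w_i\leq u_e \qquad\mbox{for all } e\in E.$$
Its \emph{value} is $w_1+\cdots+w_k$, and $\OPT$ denotes the largest possible value. An algorithm has \emph{ratio} $\rho$ if it always returns a $k$-splittable flow of value at least $\rho\cdot\OPT$.

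The authors of \cite{BKS} prove that the best flow on at most $k$ paths of \emph{equal} weight can be found in polynomial time, and that it has value at least $\OPT/2$. For $k=2,3$ they obtain the ratio $2/3$, and they show that on directed graphs any larger ratio is NP-hard to achieve already for $k=2$. Koch and Spenke \cite{KS} rule out ratios above $5/6$ for every fixed $k\geq 2$, also on undirected graphs. Koch, Skutella and Spenke \cite{KSS} give an approximation scheme for graphs of bounded treewidth. As far as we know, $1/2$ and $2/3$ have remained the best bounds for general graphs and general $k$. This leaves two questions: can one do better than $1/2$, and can one reach $2/3$ for all $k$?

We answer both. The ratio $0.52$ is achievable in polynomial time (Theorem \ref{th:main}), and the ratio $0.657$ is not, unless P$\,=\,$NP (Theorem \ref{th:hard}). We do not determine where the threshold lies between these two numbers. Below we describe some settings in which the problem appears, and the origin of our tools.

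\subsection{Routing over few paths}
In a communication network, each path assigned to a traffic flow uses forwarding resources, such as table entries or wavelengths \cite{NCK}. A bound on these resources is a bound on $k$. Equal weights can waste almost half of the attainable throughput. Take $k$ parallel edges, one of capacity $k$ and the others of capacity $1$. Then $\OPT=2k-1$, whereas equal weights give only $k$. Any ratio above $1/2$ that is independent of $k$ therefore requires different weights. Our algorithm uses two, one being twice the other.

\subsection{Couplings concentrated on few atoms}
Let $\p^{(1)},\ldots,\p^{(r)}$ be probability distributions. Connect $r$ bundles of parallel edges in series, and let the capacities in bundle $j$ be the components of $\p^{(j)}$. A path selects one outcome of each distribution. Hence $\OPT$ is the largest mass that a coupling of $\p^{(1)},\ldots,\p^{(r)}$ can place on $k$ atoms.

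Cicalese, Gargano and Vaccaro \cite{CGV} study couplings of minimum entropy. They observe that each marginal is an \emph{aggregation} of the unknown coupling. All couplings are therefore majorized by one vector, the greatest lower bound of the marginals. For two marginals they construct a coupling by cutting each component of that vector into at most two parts. Later work has improved their guarantees \cite{Li,CKQGK,Wang}.

We carry the first of these steps over to arbitrary networks, where the cuts of $G$ play the role of the marginals. Our algorithm resembles the second in that it splits each capacity in two. We will see that the greatest lower bound gives a short proof of the ratio $1/2$. To go further, we use the aggregation property that lies behind it.

\subsection{Decomposing a given flow}
When the capacities themselves form a flow, $\OPT$ is the largest part of that flow that $k$ paths can account for. Partial decompositions are studied in \cite{HHKRS}. The companion problem, in which the whole flow must be decomposed into few paths, arises in networking and in sequence assembly; see \cite{Cac,Gri}. The authors of \cite{Cac} show that removing widest paths first can be very wasteful for that problem, because one wide path can block many narrow ones. The same obstruction is the main difficulty in our algorithm, and it is the source of our hardness result.

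\subsection{Additional relations}
Treating paths of one weight by an integral flow computation is the method of \cite{BKS}. Allotting separate capacity to different classes of demands is a standard device for unsplittable flows \cite{Kl,KoS}, where the demands are given. Here the weights are unknown, and have to be chosen together with the paths. Bounds obtained from superadditive functions are familiar in bin packing, under the name of dual feasible functions \cite{FS}. The gadget of Section \ref{sec:hard}, in which one path selects a truth assignment while others check the clauses, follows a classical pattern (see \cite{EIS} and the hardness proof of \cite{BKS}). What is new there is the way gadgets for many different weights are combined.

\subsection{Structure of the paper}
Section \ref{sec:pre} relates the cuts of the network to the optimal weights. Section \ref{sec:alg} describes the algorithm, runs it on an example, and proves its guarantee. Section \ref{sec:ext} extends the guarantee to other packing problems. Section \ref{sec:hard} contains the hardness result. Throughout, $(y)_+=\max\{y,0\}$.

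\section{Preliminary Results}\label{sec:pre}

If $k\geq m$, a maximum flow can be decomposed into at most $k$ paths, and the problem is polynomial. We may thus assume $k<m$. Fix an optimal solution, with paths $P_1,\ldots,P_k$ and weight vector $\w=(w_1,\ldots,w_k)$, where $w_1\geq\cdots\geq w_k$.

A \emph{cut} is a set of edges that meets every $s$--$t$ path. For nonnegative integers ${\bf c}=(c_e)_{e\in E}$, let $\lambda({\bf c})$ be the largest number of $s$--$t$ paths, repetitions allowed, that use each edge $e$ at most $c_e$ times.

\begin{fact}[\cite{FF}]\label{fact:ff}
In directed and in undirected graphs, $\lambda({\bf c})$ is the minimum of $\sum_{e\in C}c_e$ over all cuts $C$. For any integer $r\geq 0$, a family of $\min\{r,\lambda({\bf c})\}$ such paths can be found with at most $r$ augmentations, in time $O((r+1)m)$.
\end{fact}

We call $\mbox{\sc Pack}({\bf c},r)$ the procedure of Fact \ref{fact:ff}.

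\begin{definition}
A vector $(u_e)_{e\in C}$ \emph{dominates an aggregation} of $\w$ if $\{1,\ldots,k\}$ can be partitioned into possibly empty sets $I_e$, $e\in C$, with $\sum_{i\in I_e}w_i\leq u_e$ for each $e\in C$.
\end{definition}

The next lemma is the counterpart of the observation in \cite{CGV} that marginals are aggregations of a coupling.

\begin{lemma}\label{lem:agg}
For every cut $C$, the vector $(u_e)_{e\in C}$ dominates an aggregation of $\w$.
\end{lemma}
\begin{IEEEproof}
Put $i$ into $I_e$ if $e$ is the first edge of $C$ on $P_i$. All the paths indexed by $I_e$ use $e$, so their total weight is at most $u_e$.
\end{IEEEproof}

A function $\varphi:[0,\infty)\to[0,\infty)$ is \emph{superadditive} if $\varphi(a)+\varphi(b)\leq\varphi(a+b)$ for all $a,b\geq0$. Such a function is nondecreasing. We shall use positive multiples of $\varphi(a)=\fl{a/x}$, for $x>0$.

\begin{lemma}\label{lem:pack}
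Let $\varphi$ be superadditive, and let ${\bf c}$ be an integer vector with $c_e\geq\min\{k,\varphi(u_e)\}$ for all $e$. Then
$$\lambda({\bf c})\geq\min\Bigl\{k,\ \sum_{i=1}^k\varphi(w_i)\Bigr\}.$$
\end{lemma}
\begin{IEEEproof}
Let $C$ be a cut. If some $e\in C$ has $c_e\geq k$, then $\sum_{e\in C}c_e\geq k$. Otherwise, with the partition of Lemma \ref{lem:agg},
$$\sum_{e\in C}c_e\geq\sum_{e\in C}\varphi(u_e)\geq\sum_{e\in C}\sum_{i\in I_e}\varphi(w_i)=\sum_{i=1}^k\varphi(w_i).$$
Now apply Fact \ref{fact:ff}.
\end{IEEEproof}

Note that $\varphi$ need not take integer values. This will allow us to halve a capacity equal to $1$ without losing it to rounding.

\subsection{An interlude}
Let us see what majorization alone gives. Let $Z_j$ be the minimum, over all cuts, of the sum of the $j$ largest capacities in the cut, padding with zeros if needed. The vector $\z$ with components $z_j=Z_j-Z_{j-1}$ is the greatest lower bound of the capacity vectors of all cuts, in the order of weak majorization. Its prefix sums are defined just as in the majorization lattice \cite{CV,CGV}.

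\begin{proposition}\label{prop:half}
For each $j\leq k$ we have $w_1+\cdots+w_j\leq Z_j$. Moreover, there is a $k$-splittable flow of value $Z_k/2\geq \OPT/2$ whose weights are all equal.
\end{proposition}
\begin{IEEEproof}
For any cut, the indices $1,\ldots,j$ belong to at most $j$ of the sets $I_e$ of Lemma \ref{lem:agg}. This proves the first claim. For the second, we may assume $Z_k>0$. Let $x=Z_k/(2k)$. Looking only at its $k$ largest edges, we see that every cut satisfies $\sum_{e\in C}\fl{u_e/x}\geq Z_k/x-k=k$. By Fact \ref{fact:ff}, there is room for $k$ paths of weight $x$.
\end{IEEEproof}

This recovers the ratio of \cite{BKS}. The proof treats every edge as if it lost a full amount $x$ to rounding. Majorization cannot control this loss well, since $\fl{a/x}$ is not a convex function of $a$. Lemma \ref{lem:pack} is more precise: it moves the rounding from the edges to the single vector $\w$, for all values of $x$ at once.

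\section{An Algorithm to Approximate $\OPT$}\label{sec:alg}

The pseudocode is given in \textbf{Algorithm \ref{alg:main}}. It tries all the values in
$$X=\{u_e/i\ :\ e\in E,\ u_e>0,\ 1\leq i\leq 4k\},$$
and for each of them it builds two flows. We first explain the idea, and then give the proofs.

\begin{algorithm}[ht]
\small
{\sc Split-In-Two}$(G,s,t,{\bf u},k)$\\
{\bf Input:} a network with capacities ${\bf u}$, and an integer $k\geq1$\\
{\bf Output:} a $k$-splittable flow
\begin{algorithmic}[1]
\FOR{{\bf each} $x\in X$}
\STATE $n_e\leftarrow\min\{\fl{u_e/x},4k\}$ for all $e$ \label{line:n}
\STATE $f_1(x)\leftarrow$ the paths of {\sc Pack}$({\bf n},k)$, with weight $x$
\STATE $h_e\leftarrow\fl{n_e/4}$ and $\ell_e\leftarrow n_e-2h_e$ for all $e$
\STATE ${\cal H}\leftarrow$ {\sc Pack}$({\bf h},k)$
\STATE ${\cal L}\leftarrow$ {\sc Pack}$(\boldsymbol{\ell},k-|{\cal H}|)$
\STATE $f_2(x)\leftarrow$ ${\cal H}$ with weight $2x$, and ${\cal L}$ with weight $x$ \label{line:f2}
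\ENDFOR
\STATE {\bf return} a flow of largest value among those built (the zero flow if $X=\emptyset$)
\end{algorithmic}
\caption{The algorithm for $k$-splittable flows}\label{alg:main}
\end{algorithm}

\subsection{How \textbf{Algorithm \ref{alg:main}} works: an informal description and a numerical example}

Think of an edge $e$ as offering $n_e$ slots of size $x$. The flow $f_1(x)$ puts one path in each slot that it uses. This is the solution of \cite{BKS}. It performs worst when about half of the optimal flow travels on a few very heavy paths, and the rest on almost $k$ light paths of nearly the same weight $x$. In that case there is room for almost $2k$ paths of weight $x$, and only $k$ of them may be used.

We would like to spend the idle slots on heavier paths. However, a heavy path may cross a cut many times and block all the light ones. The flow $f_2(x)$ prevents this by splitting the slots of each edge into two parts \emph{before} any path is chosen. At most half of the slots go, in pairs, to paths of weight $2x$. The others are reserved for paths of weight $x$. The two families are then computed independently. The reservation may halve the number of light paths that fit, but in the bad case there were twice as many as we could use.

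As an example, let $k=8$, and consider the path
$$Q=(s,a_1,b_1,a_2,b_2,a_3,b_3,a_4,b_4,t),$$
all of whose edges have capacity $4$. For each $i$, add two edges $(s,a_i)$ and two edges $(b_i,t)$, all of capacity $1$.

Saturating the widest path, which is $Q$, gives the value $4$ and disconnects $s$ from $t$. Equal weights give at most $8$, since $Q$ is the only path that can carry more than $1$. For $x=1$, the algorithm sets $(h_e,\ell_e)=(1,2)$ on the edges of $Q$, and $(h_e,\ell_e)=(0,1)$ on the others. Then ${\cal H}=\{Q\}$, and there is still room for eight light paths of the form $(s,a_i,b_i,t)$. Seven light paths are taken, and $f_2(1)$ has value $2+7=9$.

\subsection{The proof of correctness of \textbf{Algorithm \ref{alg:main}}}

Lines \ref{line:n}--\ref{line:f2} make sense for every real $x>0$. Let $\val_1(x)$ and $\val_2(x)$ be the values of the two resulting flows, and let $\ALG$ be the value of the output.

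\begin{lemma}\label{lem:correct}
Algorithm \ref{alg:main} returns a $k$-splittable flow, using $O(k^2m^2)$ arithmetic operations. For every real $x>0$,
$$\ALG\geq\max\{\val_1(x),\val_2(x)\}.$$
\end{lemma}
\begin{IEEEproof}
Both flows have at most $k$ paths. The load of an edge $e$ is at most $xn_e\leq u_e$ in $f_1(x)$, and at most $2xh_e+x\ell_e=xn_e\leq u_e$ in $f_2(x)$. There are at most $4km$ iterations, and each takes $O(km)$ operations.

Let $x>0$. If no element of $X$ is at least $x$, then ${\bf n}={\bf 0}$ and both values are zero. Otherwise, let $x'$ be the smallest element of $X$ with $x'\geq x$. For $1\leq i\leq4k$, the conditions $u_e/i\geq x$ and $u_e/i\geq x'$ are equivalent. Hence $x$ and $x'$ give the same vector ${\bf n}$, and the same numbers of paths. The values for $x'$ are those for $x$ multiplied by $x'/x\geq1$.
\end{IEEEproof}

We now bound the two values in terms of the optimal weights. Define
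$$S(x)=\sum_{i=1}^k\fl{w_i/x}.$$

\begin{lemma}\label{lem:values}
For every $x>0$,
\begin{align}
\val_1(x)&\geq x\min\{k,\ S(x)\},\label{eq:v1}\\
\val_2(x)&\geq x\min\bigl\{2k,\ k+S(4x),\ 2S(4x)+\tfrac12S(x)\bigr\}.\label{eq:v2}
\end{align}
\end{lemma}
\begin{IEEEproof}
Lemma \ref{lem:pack} with $\varphi(a)=\fl{a/x}$ gives (\ref{eq:v1}). Next, observe that
$$h_e=\min\Bigl\{\fl{\frac{u_e}{4x}},k\Bigr\},\quad
\ell_e\geq\frac{n_e}{2}=\min\Bigl\{\frac12\fl{\frac{u_e}{x}},2k\Bigr\}.$$
Two more applications of Lemma \ref{lem:pack} give
$$|{\cal H}|\geq\min\{k,S(4x)\},\qquad \lambda(\boldsymbol{\ell})\geq\min\{k,\tfrac12S(x)\}.$$
Since $|{\cal L}|=\min\{k-|{\cal H}|,\lambda(\boldsymbol{\ell})\}$, we have
$$\val_2(x)=x\min\{k+|{\cal H}|,\ 2|{\cal H}|+\lambda(\boldsymbol{\ell})\}.$$
If $|{\cal H}|=k$, this equals $2kx$. Otherwise $|{\cal H}|\geq S(4x)$. Then the first term of the minimum is at least $k+S(4x)$, and the second is at least $k+S(4x)$ or at least $2S(4x)+\frac12S(x)$. This proves (\ref{eq:v2}).
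\end{IEEEproof}

\subsection{The ratio guaranteed by \textbf{Algorithm \ref{alg:main}}}

We will average (\ref{eq:v1}) over an interval of values of $x$. To this end, define
\begin{equation}\label{eq:F}
F(w)=3\int_1^{4/3}\fl{w/x}\,dx\qquad(w\geq0).
\end{equation}
We need two inequalities about a single weight. They are proved in Section \ref{sec:tech}.

\begin{lemma}\label{lem:A}
For every $w\geq0$,
$$w\leq1+F(w)+0.58\fl{\frac{11w}{40}}.$$
\end{lemma}

\begin{lemma}\label{lem:B}
For every $w\geq0$,
$$w\leq\frac{10}{11}+0.942\,F(w)+\frac1{11}\left(\fl{\frac{11w}{10}}+4\fl{\frac{11w}{40}}\right).$$
\end{lemma}

\begin{theorem}\label{th:main}
For every directed or undirected network and every $k$, Algorithm \ref{alg:main} returns a $k$-splittable flow of value
$$\ALG\geq\frac{\OPT}{1.9221}\geq0.52\cdot\OPT.$$
\end{theorem}
\begin{IEEEproof}
Fix any $v>\ALG/k$. It suffices to prove that $\OPT\leq1.9221\,kv$. Choose the unit of capacity so that $v=1$. By Lemma \ref{lem:correct}, we then have $\val_1(x)<k$ and $\val_2(x)<k$ for all $x>0$.

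For $x\geq1$ we have $xk\geq k$, so (\ref{eq:v1}) forces $S(x)<k/x$. Therefore
\begin{equation}\label{eq:sumF}
\sum_{i=1}^kF(w_i)=3\int_1^{4/3}\!S(x)\,dx\leq3k\ln\frac43\leq0.86305\,k.
\end{equation}
Now take $x=10/11$ in (\ref{eq:v2}). The minimum there is less than $11k/10$. Hence one of the following two cases occurs.

\emph{Case 1:} $S(40/11)<k/10$. Sum the inequality of Lemma \ref{lem:A} over $w_1,\ldots,w_k$. By (\ref{eq:sumF}),
$$\OPT\leq k+0.86305\,k+0.058\,k<1.9221\,k.$$

\emph{Case 2:} $S(10/11)+4S(40/11)<11k/5$. Sum the inequality of Lemma \ref{lem:B} over $w_1,\ldots,w_k$. By (\ref{eq:sumF}),
$$\OPT\leq\frac{10}{11}k+0.942\cdot0.86305\,k+\frac15k<1.9221\,k.$$
The theorem follows by letting $v$ decrease to $\ALG/k$.
\end{IEEEproof}

\subsection{The proofs of the two technical lemmas}\label{sec:tech}

Both proofs rest on the following properties of $F$.

\begin{fact}\label{fact:F}
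The function $F$ is concave on each interval $[r,r+1]$, where $r\geq0$ is an integer. Moreover,
\begin{align}
F(w)&\geq w-1&&\mbox{for }0\leq w\leq4,\label{eq:Fsmall}\\
F(w)&\geq0.863\,w-0.58&&\mbox{for }w\geq4.\label{eq:Flarge}
\end{align}
\end{fact}
\begin{IEEEproof}
The number $\fl{w/x}$ counts the integers $j\geq1$ with $x\leq w/j$. Thus
\begin{equation}\label{eq:Fsum}
F(w)=\sum_{j\geq1}\min\{1,\ 3(w/j-1)_+\}.
\end{equation}
On $[r,r+1]$ the terms with $j>r$ vanish, and each of the others is the minimum of two linear functions. This proves concavity. From (\ref{eq:Fsum}) we get $F(0)=0$, and $F(r)=r-1$ for $r=1,2,3,4$. Together with concavity, this gives (\ref{eq:Fsmall}).

For the same reason, on $[4,9]$ it is enough to check (\ref{eq:Flarge}) at the integers:
\begin{center}
\small
\begin{tabular}{c|c|c}
$w$&$F(w)$&$0.863\,w-0.58$\\\hline
4&$3$&2.872\\
5&$3+3/4$&3.735\\
6&$4+3/5$&4.598\\
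7&$5+1/2$&5.461\\
8&$6+3/7$&6.324\\
9&$6+6/7+3/8$&7.187
\end{tabular}
\end{center}

Let now $w\geq9$, put $a=3w/4$, and write $\{y\}=y-\fl{y}$. The substitution $y=w/x$ in (\ref{eq:F}) gives
$$F(w)=3w\ln\frac43-\frac12-3w\int_a^w\frac{\{y\}-1/2}{y^2}\,dy.$$
The function $B(y)=(\{y\}^2-\{y\})/2$ is continuous, takes values in $[-1/8,0]$, and has derivative $\{y\}-1/2$ away from the integers. Integrating by parts, we see that the last integral equals
$$\frac{B(w)}{w^2}-\frac{B(a)}{a^2}+2\int_a^w\frac{B(y)}{y^3}\,dy\leq\frac1{8a^2}=\frac{2}{9w^2}.$$
Hence $F(w)\geq3w\ln\frac43-\frac12-\frac{2}{3w}$. Since $3\ln\frac43>0.863$ and $\frac12+\frac2{27}<0.58$, we obtain (\ref{eq:Flarge}).
\end{IEEEproof}

\medskip
\begin{IEEEproof}[Proof of Lemma \ref{lem:A}]
For $w\leq4$, the claim follows from (\ref{eq:Fsmall}). For $w>4$, let $j=\fl{11w/40}$, so that $j\geq1$ and $w<40(j+1)/11$. By (\ref{eq:Flarge}),
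\begin{align*}
w-1-F(w)&\leq0.137\,w-0.42\\
&<0.5\,(j+1)-0.42\leq0.58\,j,
\end{align*}
as required.
\end{IEEEproof}

\medskip
\begin{IEEEproof}[Proof of Lemma \ref{lem:B}]
Let $n=\fl{11w/10}$ and $j=\fl{11w/40}=\fl{n/4}$. Put $\Delta(w)=w-0.942\,F(w)$. We must show that
\begin{equation}\label{eq:goal}
\Delta(w)\leq(10+n+4j)/11.
\end{equation}
By Fact \ref{fact:F}, $\Delta$ is convex between consecutive integers. From (\ref{eq:Fsum}) we get $F(20/11)=F(2)=1$ and $F(30/11)=2$. Therefore
$$\Delta(1)=1,\ \ \Delta(\tfrac{20}{11})<0.88,\ \ \Delta(2)=1.058,\ \ \Delta(\tfrac{30}{11})<0.85.$$
We distinguish five cases.
\begin{itemize}
\item If $n=0$, then $\Delta(w)=w<10/11$.
\item If $n=1$, then $w<20/11$. For $w\leq1$ we have $\Delta(w)=w\leq1$. On $[1,20/11]$, convexity gives $\Delta(w)\leq1$.
\item If $n=2$, then $20/11\leq w<30/11$. Convexity on the two sides of $2$ gives $\Delta(w)\leq1.058<12/11$.
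\item If $n\geq3$ and $w\leq4$, then (\ref{eq:Fsmall}) gives
$$\Delta(w)\leq0.942+0.058\,w\leq1.174<13/11.$$
\item If $w>4$, then (\ref{eq:Flarge}) gives $\Delta(w)\leq0.1871\,w+0.547$. Using $w<10(n+1)/11$ and $n\leq4j+3$, we get
\begin{align*}
11\,\Delta(w)&<1.871\,(n+1)+6.017\\
&\leq n+3.484\,j+10.501.
\end{align*}
This is at most $10+n+4j$, because $j\geq1$.
\end{itemize}
In every case (\ref{eq:goal}) holds.
\end{IEEEproof}

\section{Extending the Results to other Packing Problems}\label{sec:ext}

The proof of Theorem \ref{th:main} uses no property of paths other than Fact \ref{fact:ff}. Let ${\cal F}$ be any family of nonempty subsets of a finite set $E$ with capacities $u_e$. The \emph{$k$-splittable packing problem} asks for $k$ weighted members of ${\cal F}$ that respect the capacities and have maximum total weight. Call a subset of $E$ a cut if it meets every member of ${\cal F}$, and define $\lambda({\bf c})$ with members of ${\cal F}$ in place of paths.

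\begin{corollary}\label{cor:ext}
Suppose that, for all nonnegative integer vectors ${\bf c}$, the number $\lambda({\bf c})$ equals the minimum of $\sum_{e\in C}c_e$ over all cuts $C$. Suppose also that a packing of $\lambda({\bf c})$ members can be found in time polynomial in the input size and in $\max_ec_e$. Then the $k$-splittable packing problem can be approximated with ratio $0.52$, in time polynomial in the input size and in $k$.
\end{corollary}
\begin{IEEEproof}
In Lemma \ref{lem:agg}, assign each member of the optimal solution to any of its elements in $C$. The remaining arguments are unchanged, apart from the operation count. The algorithm makes $O(k|E|)$ calls to {\sc Pack}, with capacities at most $4k$.
\end{IEEEproof}

The hypotheses hold for paths with capacities on the inner vertices. They also hold for the spanning arborescences of a directed graph with a given root, by the theorem of Edmonds on disjoint branchings \cite{Ed} and its algorithmic proof by Lov\'asz \cite{Lo}. Thus the best rate at which a source can broadcast along at most $k$ trees can be approximated with ratio $0.52$.

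\section{A Limit on the Achievable Ratio}\label{sec:hard}

In this section we show that the ratio $2/3$, which is attainable for $k=2$ and $k=3$, is not attainable in general.

\begin{theorem}\label{th:hard}
Fix $k\geq600$. Unless {\rm P}$\,=\,${\rm NP}, no polynomial time algorithm for the maximum $k$-splittable flow problem on directed graphs has ratio $0.657$.
\end{theorem}

We reduce from satisfiability. Let $\Phi$ be a formula in conjunctive normal form, with variables $y_1,\ldots,y_p$ and clauses $K_1,\ldots,K_q$. The network will be a series of $k-1$ stages. As with the marginals of a coupling, one weight vector has to fit all of them. If $\Phi$ is unsatisfiable, then, whatever its largest weight is, some stage makes its value small.

\subsection{The construction}

Define the nonincreasing function
$$\alpha(y)=\begin{cases}38&\mbox{if }0\leq y\leq10/19,\\[2pt]
19+\dfrac1{2y-1}&\mbox{if }10/19\leq y\leq1,\end{cases}$$
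and let $\alpha_i=\alpha(i/k)$. Thus $38=\alpha_1\geq\cdots\geq\alpha_k=20$. Directly from the definition,
\begin{equation}\label{eq:alpha1}
(2j-k)(\alpha_j-19)\leq k\qquad(1\leq j\leq k).
\end{equation}
Moreover, $\int_0^1\alpha(y)\,dy=29+\frac12\ln19>30.472$. Comparing the sum with the integral, we get, for $k\geq600$,
\begin{equation}\label{eq:alpha2}
\sum_{i=1}^k\alpha_i\geq k\int_0^1\alpha(y)\,dy-18>30.442\,k.
\end{equation}

Fix $j\in\{1,\ldots,k-1\}$. Stage $j$ has \emph{wide} edges, of capacity $38$, and \emph{narrow} edges, of capacity $\alpha_{j+1}$. It is made of $j$ copies of the following gadget.
\begin{enumerate}
\item For each variable $y_v$ there are two vertices $a_v,b_v$. They are joined by two internally disjoint directed paths of wide edges, called the \emph{branches} of the literals $y_v$ and $\neg y_v$. For $v<p$ there is a wide edge $(b_v,a_{v+1})$, called a \emph{bridge}.
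\item For each clause $K_r$ that contains a given literal, the branch of that literal has $k-j$ \emph{marked edges of index $r$}. The marked edges are pairwise vertex-disjoint, and avoid the vertices $a_v,b_v$. Along each branch they appear in \emph{nonincreasing} order of index.
\item There are further vertices $c_0,\ldots,c_q$. For each marked edge $(g,g')$ of index $r$, there are narrow edges $(c_{r-1},g)$ and $(g',c_r)$.
\end{enumerate}
Call the copies $D_1,\ldots,D_j$. For $i<j$, identify the vertex $c_q$ of $D_i$ with the vertex $c_0$ of $D_{i+1}$. The \emph{start} $\sigma$ of the stage is the vertex $c_0$ of $D_1$, and its \emph{end} $\tau$ is the vertex $c_q$ of $D_j$. Finally, each copy gets a wide \emph{entry} edge $(\sigma,a_1)$ and a wide \emph{exit} edge $(b_p,\tau)$.

The network is obtained by identifying the end of each stage with the start of the next. The source $s$ is the start of stage $1$, and the sink $t$ is the end of stage $k-1$. Its size is polynomial in $k$ and in the size of $\Phi$. Every $s$--$t$ path crosses each stage once, from its start to its end.

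\subsection{The analysis of the reduction}

\begin{lemma}\label{lem:yes}
If $\Phi$ is satisfiable, then $\OPT\geq\alpha_1+\cdots+\alpha_k$.
\end{lemma}
\begin{IEEEproof}
Fix a satisfying assignment, and consider stage $j$. For $i\leq j$, route the $i$-th path through the entry edge of $D_i$, along the branches of the \emph{false} literals, and out through the exit edge of $D_i$.

Route the other $k-j$ paths through $c_0,\ldots,c_q$ in each copy in turn. To go from $c_{r-1}$ to $c_r$, choose a true literal of $K_r$, and give each path its own marked edge of index $r$ on the branch of that literal.

These $k$ paths are edge-disjoint, and the first $j$ use only wide edges. Hence the $i$-th path can carry the weight $\alpha_i$, for every $i$. Concatenating the $i$-th paths of all the stages proves the claim.
\end{IEEEproof}

\begin{lemma}\label{lem:block}
Let $\Phi$ be unsatisfiable, and let $Q$ be a $\sigma$--$\tau$ path of wide edges in stage $j$. There is a set $T$ of $j-1$ edges such that every $\sigma$--$\tau$ path in the stage uses an edge of $Q$ or of $T$.
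\end{lemma}
\begin{IEEEproof}
The path $Q$ passes through a single copy $D_i$. It uses the entry edge, all the bridges, the exit edge, and one branch for each variable. Declare the literals of these branches false. Some clause $K_r$ is then false, so all the marked edges of index $r$ in $D_i$ lie on $Q$.

Let $T$ consist of the exit edges of $D_1,\ldots,D_{i-1}$ and the entry edges of $D_{i+1},\ldots,D_j$. Suppose that a $\sigma$--$\tau$ path avoids the edges of both $Q$ and $T$. Then it uses no entry edge of $D_i,\ldots,D_j$, and no exit edge of $D_1,\ldots,D_i$. So it has a subpath inside $D_i$ that goes from $c_0$ to $c_q$.

On this subpath, let $c_{r'}$ be the first of the vertices $c_0,\ldots,c_q$ with $r'\geq r$, and let $c_d$ be the one visited just before it. Thus $d<r$. From $c_d$ the path goes to the tail of a marked edge of index $d+1$. It must then traverse that edge, since no other edge leaves its tail. As the path avoids $Q$, we have $d+1\neq r$, and so $d+1<r$.

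The path cannot use a bridge or the exit edge. It therefore follows the same branch until it leaves for $c_{r'}$, from the head of a marked edge of index $r'$. Indices do not increase along a branch, so $r'\leq d+1<r$. This is a contradiction.
\end{IEEEproof}

\begin{lemma}\label{lem:no}
If $\Phi$ is unsatisfiable, then $\OPT\leq20k$.
\end{lemma}
\begin{IEEEproof}
Let $x=w_1$ be the largest weight in an optimal solution. No capacity exceeds $38$, so $x\leq38$. If $x\leq20$ we are done. Otherwise, there is a $j\in\{1,\ldots,k-1\}$ with $\alpha_{j+1}<x\leq\alpha_j$. The part $Q$ of $P_1$ that lies in stage $j$ then uses only wide edges. Let $T$ be the set given by Lemma \ref{lem:block}, and put $y=38-x$, so that $0\leq y<x$.

If $i\neq1$ and $w_i>y$, then $P_i$ cannot share an edge with $Q$, and hence it uses an edge of $T$. Assign $i$ to one such edge. Consider the sum of $w_i-y$ over the indices assigned to a given edge of $T$. If there is at most one index, the sum is at most $x-y$. If there are two or more, it is at most $38-2y$, which again equals $x-y$. The index $i=1$ contributes another $x-y$. Therefore
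\begin{align*}
\OPT&\leq ky+\sum_{i=1}^k(w_i-y)_+\leq ky+j(x-y)\\
&=19k+(2j-k)(x-19).
\end{align*}
If $2j\leq k$, this is at most $19k$. If $2j>k$, it is at most $20k$, by $x\leq\alpha_j$ and (\ref{eq:alpha1}).
\end{IEEEproof}

\medskip
\begin{IEEEproof}[Proof of Theorem \ref{th:hard}]
Suppose that an algorithm has ratio $0.657$. If $\Phi$ is satisfiable, then by Lemma \ref{lem:yes} and (\ref{eq:alpha2}) it returns a flow of value greater than $0.657\cdot30.442\,k>20k$. If $\Phi$ is unsatisfiable, then by Lemma \ref{lem:no} no such flow exists. The algorithm would thus decide satisfiability.
\end{IEEEproof}

\section{Conclusions}

We have shown that, unless P$\,=\,$NP, the approximation threshold of the maximum $k$-splittable flow problem on directed graphs lies strictly between the classical values $1/2$ and $2/3$. It is at least $0.52$ and at most $0.657$. The algorithm relies on two steps that have analogues in the theory of minimum--entropy couplings: comparing every cut with an aggregation of the optimal weights, and splitting each capacity into two parts.

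The exact threshold remains open. We used one way of dividing the capacities, and analyzed it at one value of $x$. Lemma \ref{lem:pack} applies equally to other divisions and to more than two weights, and these may give a better constant. Our hardness proof uses directed cycles, so it would also be interesting to know whether $2/3$ can be reached on acyclic or on undirected graphs.

\end{document}
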